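\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\w}{\overline{w}}
\newcommand{\Prob}{\mathbb{P}}

\title[The infinite volume limit of the ag--model]{Interleaved histories and the infinite volume limit of the attachment and grafting model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stef\'ansson proved that, for $\alpha>0$, the random trees of the attachment and grafting model converge to an explicit infinite tree with a single spine. We give a short and elementary proof for the same range of parameters. The tree is cut into pieces along a path from the root, and one multinomial coefficient gives the exact joint law of the first $R$ pieces. This law is a product measure times a factor which tends to one. The argument needs neither Markov branching nor the first split distribution, and it uses no generating functions. It also gives a rate of convergence in total variation, and it reduces the calculation of the annealed Hausdorff dimension $1/\alpha$ to a first order recursion.
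\end{abstract}

\maketitle

\section{Introduction}

When a random tree grows by rules which allow edges to be subdivided, new vertices keep appearing next to the root, and it is natural to ask whether the neighbourhood of the root converges in distribution. For the attachment and grafting model, or ag--model, the question was answered by Stef\'ansson \cite{S}. The model is a solvable case of the vertex splitting model \cite{vs}, and it is defined as follows.

Fix $\alpha\in(0,1]$, $\gamma\in[0,1]$ and a maximal degree $D\in\{3,4,\ldots,\infty\}$. Put
\[
a=\begin{cases}-\dfrac{1-\alpha}{D-2},& D<\infty,\\[2mm] 1-\gamma,& D=\infty,\end{cases}
\qquad\quad \w_k=1-\alpha+(k-2)a,\quad 2\le k\le D .
\]
Note that $-1<a\le1$, that $\w_k\geq 0$, and that $\w_D=0$ if $D$ is finite. A rooted planar tree grows from a single edge by one \emph{move} at a time, chosen with probability proportional to its weight. The moves are:
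\begin{itemize}
\item[(a)] \emph{attaching} a new edge in one of the $k$ corners of a vertex of degree $k\ge2$, with weight $\w_k/k$ for each corner;
\item[(b)] subdividing an inner edge by \emph{grafting} a new vertex on it, with weight $\alpha$;
\item[(c)] subdividing an edge which ends in a leaf in the same way, with weight $1-a$.
\end{itemize}

The main theorem of \cite{S} says that the law $\nu_n$ of the tree with $n$ edges has a weak limit $\nu$. Under $\nu$ there is exactly one infinite path from the root, and its vertices carry independent finite outgrowths with an explicit law. A second theorem gives the annealed Hausdorff dimension of $\nu$. We prove both again, as Theorems \ref{th:conv} and \ref{th:haus}.

The idea is to follow the path from the root to the oldest inner vertex and to cut the tree into \emph{beads}, one for each vertex passed on the way. The weight of a move in one bead does not depend on the other beads. The ways of growing the tree are therefore the interleavings of the ways of growing its pieces, and counting them gives
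\[
\Prob(\text{the first $R$ beads are }b_1,\ldots,b_R)=\pi(b_1)\cdots\pi(b_R)\prod_{i=n-M}^{n-1}\frac{i-1}{i-a},
\]
where $M\le n-2$ is the total size of these beads. Here $\pi$ is the law of a single bead grown up to an almost surely finite stopping time, so it is a probability measure by construction. The last product tends to one, and convergence follows.

\subsection{Relation to earlier work}
The proof in \cite{S} extends the treatment of Ford's $\alpha$--model in \cite{S09}. It has four steps: proving the Markov branching property, solving a recursion for the first split distribution, showing by generating functions and a hypergeometric sum that no mass is lost in the limit, and an induction over subtrees with three error estimates. Pagnard \cite[Theorem 2.5]{P} later proved a general criterion for the local convergence of unordered Markov branching trees; see also \cite{BM} for related limits. The simplest earlier route known to us is to use his argument in place of the fourth step. One must then still establish Markov branching, find the first split distribution and check that its limit has mass one. The proof below needs neither these inputs nor the criterion, and it treats planar trees directly.

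Several of our ingredients are borrowed. The closest work is that of Pitman and Winkel \cite{PW} and of Chen, Ford and Winkel \cite{CFW}. They decompose growing trees along the path to the first leaf and identify the sizes of the pieces with an ordered Chinese restaurant process, which is regenerative in the sense of Gnedin and Pitman \cite{GP}. Proposition \ref{p:product} is a relative of \cite[Proposition 6(i)]{PW}, and the word ``bead'' comes from that paper. Counting growth histories by interleaving is standard for increasing trees \cite{BFS}. Describing a local limit as a growth process run for a random time is familiar from Aldous' fringe distributions \cite{A}. What we add is the product formula for whole beads of the ag--model, with the stopped bead as its factor, and the resulting proofs.

\subsection{Outline}
Section \ref{s:trees} fixes the notation and Section \ref{s:beads} contains the two counting arguments. The convergence theorem is stated in Section \ref{s:conv} and the Hausdorff dimension is treated in Section \ref{s:haus}. The remaining proofs are gathered in Appendix \ref{s:proofs}.

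\section{Random planar trees}\label{s:trees}

All trees are planar and have a root $r$ of degree one. A \emph{leaf} is a vertex with no children. The \emph{stem} of a vertex $v\ne r$ is the edge joining $v$ to its parent, and it is an \emph{inner} edge if $v$ is not a leaf. We write $|\tau|$ for the number of edges of $\tau$ and $B_R(\tau)$ for the ball of radius $R$ around $r$. A \emph{spine} is an infinite simple path starting at $r$.

We use the same metric as \cite{S} on the set $\mathcal T$ of finite and infinite trees. Let $L_R(\tau)$ be the largest subtree of $B_R(\tau)$ which contains $r$, has all degrees at most $R$, and contains the left siblings of each of its vertices. Then $d(\tau,\tau')=\inf\{1/R: L_R(\tau)=L_R(\tau')\}$. We need only the evident bound
\begin{equation}\label{metric}
d(\tau,B_R(\tau))\le 1/R .
\end{equation}

\subsection{The ag--model}
Let $P_1$ be the single edge and $P_2$ the path with two edges. For $n\ge2$, obtain $P_{n+1}$ from $P_n$ by a random move as in the introduction. The law of $P_n$ is $\nu_n$. From now on, trees and beads have degrees at most $D$.

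Say that the attachments at $v$ and the graft on the stem of $v$ \emph{belong} to $v$. If $v\neq r$ has $c$ children, these moves have total weight
\begin{equation}\label{local}
1+a(c-1).
\end{equation}
Indeed, the weight is $1-a$ for $c=0$ and $\alpha+\w_{c+1}$ for $c\geq1$. Summing over $v$, the moves of a tree with $n$ edges have total weight $n-a$.

A \emph{history} is a finite sequence of successive moves, and its weight is the product of their weights. Let $H(\tau)$ be the total weight of the histories leading from $P_1$ to $\tau$. For $|\tau|=n$ we then have
\begin{equation}\label{z}
z(\tau):=\frac{H(\tau)}{n!}=\frac{(1-a)(2-a)\cdots(n-1-a)}{n!}\,\nu_n(\tau).
\end{equation}
Empty products equal one. The formula also holds for $a=1$, when both sides vanish for $n\ge2$.

\section{Beads and their histories}\label{s:beads}

A \emph{marked tree} is a finite tree with one distinguished vertex which is neither the root nor a leaf. The path from the root to this vertex is the \emph{trunk}. All its edges are inner, so a graft on any of them has weight $\alpha$. We mark the middle vertex of $P_2$ and keep it marked as the tree grows. Each vertex in the interior of the trunk, together with its stem and the subtrees which branch off the trunk there, forms a bead. The beads are numbered starting from the root.

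Formally, a \emph{bead} $b=(\tau_1,\ldots,\tau_{k-2};L)$ consists of a vertex of degree $k\geq 2$, called the \emph{base}, with
\begin{itemize}
\item a stem, and a stub where the trunk continues;
\item finite trees $\tau_1,\ldots,\tau_{k-2}$, the \emph{outgrowths}, rooted at the base and listed from left to right, of which the first $L$ lie to the left of the stub.
\end{itemize}
Its size $|b|=1+\sum_i|\tau_i|$ is the number of its vertices. We count the stub as a child of the base. The numbers of children then add up to $|b|$, so by \eqref{local} the moves belonging to the vertices of $b$ have total weight exactly $|b|$. One of them is the graft on the stem of the base, which has weight $\alpha$. We call the others \emph{internal}.

Now grow a single bead. Start from the bead of size one, choose moves with probability proportional to their weights, and \emph{stop as soon as the graft on the stem of the base is chosen}, without performing it. At size $m$ the process stops with probability $\alpha/m$. The final size $N$ thus has Sibuya's distribution \cite{Sib},
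\begin{equation}\label{tail}
t_m:=\Prob(N\ge m)=\prod_{i=1}^{m-1}\Big(1-\frac{\alpha}{i}\Big).
\end{equation}
Since $\alpha>0$ we have $t_m\to0$, so the law $\pi$ of the final bead is a probability measure on finite beads. Let $H(b)$ be the total weight of the histories of internal moves which lead from the bead of size one to $b$. Then
\begin{equation}\label{pi}
\pi(b)=\frac{\alpha H(b)}{|b|!}.
\end{equation}

\begin{proposition}\label{p:product}
Let $n\ge2$ and let $b_1,\ldots,b_R$ be beads of total size $M$. The probability that $P_n$ has at least $R$ beads, and that the first $R$ are $b_1,\ldots,b_R$, equals
\begin{equation}\label{product}
c_n(M)\,\pi(b_1)\cdots\pi(b_R),\qquad\text{where}\quad c_n(M)=\prod_{i=n-M}^{n-1}\frac{i-1}{i-a}
\end{equation}
for $M\le n-2$, and $c_n(M)=0$ otherwise.
\end{proposition}

\begin{proof}
For a marked tree $\sigma$, let $H^*(\sigma)$ be the total weight of the histories leading from $P_2$ to $\sigma$. If $\sigma$ has $n$ edges, its probability is $H^*(\sigma)/Z_n$, where $Z_n=\prod_{i=2}^{n-1}(i-a)$. The event in question says that $P_n$ is the concatenation $b_1\cdots b_R\,\sigma$ for some marked tree $\sigma$ with $n-M$ edges. This requires $M\le n-2$.

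Take a history of $b_1\cdots b_R\,\sigma$. Each of its $n-2$ moves creates one vertex, and we assign the move to the piece which contains that vertex. The $n-M-2$ moves assigned to $\sigma$ form a history of $\sigma$. The $|b_i|$ moves assigned to $b_i$ are a graft on the trunk, which creates the base, followed by a history of $b_i$.

Conversely, any interleaving of such sequences comes from exactly one history of $b_1\cdots b_R\,\sigma$. The base of $b_i$ must be grafted on the unique trunk edge which separates the existing pieces before $b_i$ from the existing pieces after it. This edge exists because the piece $\sigma$ is present from the start, and the graft has weight $\alpha$. Every other move has its place prescribed within its own piece, and has the same weight as it has in that piece alone. Hence
\[
H^*(b_1\cdots b_R\,\sigma)=\frac{(n-2)!}{|b_1|!\cdots|b_R|!\,(n-M-2)!}\;H^*(\sigma)\prod_{i=1}^R\alpha H(b_i).
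\]
Sum over $\sigma$, divide by $Z_n$ and use \eqref{pi}. The result is $\prod_i\pi(b_i)$ multiplied by
\[
\frac{(n-2)!}{(n-M-2)!}\,\frac{Z_{n-M}}{Z_n}=c_n(M).\qedhere
\]
\end{proof}

The same count, applied inside a bead, makes $\pi$ explicit.

\begin{proposition}\label{p:bead}
If $b=(\tau_1,\ldots,\tau_{k-2};L)$ and $m=\sum_i|\tau_i|$, then
\begin{equation}\label{piexplicit}
\pi(b)=\frac{\alpha\,\w_2\cdots\w_{k-1}}{(k-1)!\,(1+m)}\prod_{i=1}^{k-2}z(\tau_i).
\end{equation}
Under $\pi$, the base has degree $k$ with probability
\begin{equation}\label{degree}
\frac{\alpha}{\alpha+\w_k}\prod_{i=2}^{k-1}\frac{\w_i}{\alpha+\w_i},\qquad 2\le k\le D.
\end{equation}
\end{proposition}

\begin{proof}
A history of $b$ is an arbitrary interleaving of $k-2$ sequences. The $i$th has length $|\tau_i|$ and consists of an attachment at the base followed by a history of $\tau_i$. The corner used by each of these attachments is forced by the final planar order. Whatever the interleaving, they take place when the base has degree $2,3,\ldots,k-1$ in turn. Therefore
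\[
H(b)=\frac{m!}{|\tau_1|!\cdots|\tau_{k-2}|!}\;\prod_{i=2}^{k-1}\frac{\w_i}{i}\;\prod_{i=1}^{k-2}H(\tau_i),
\]
and \eqref{piexplicit} follows from \eqref{z} and \eqref{pi}.

Only moves belonging to the base can change its degree or stop the process. When the degree is $i$, another such move is eventually chosen, because the process stops almost surely. It is an attachment with probability $\w_i/(\alpha+\w_i)$, and otherwise it stops the process. This gives \eqref{degree}.
\end{proof}

\section{Convergence of the finite volume measures}\label{s:conv}

Let $\nu$ be the law of the tree obtained by concatenating an infinite sequence of independent beads with law $\pi$. The following is \cite[Theorem 4.1]{S}.

\begin{theorem}\label{th:conv}
For all $\alpha\in(0,1]$, $\gamma\in[0,1]$ and $3\le D\le\infty$, the measures $\nu_n$ converge weakly on $(\mathcal T,d)$ to $\nu$. Almost surely the limiting tree has exactly one spine and all outgrowths from it are finite. The non-root vertices of the spine, together with their outgrowths, are independent and identically distributed. Such a vertex has degree $k$ with probability
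\begin{equation}\label{phi}
\phi(k)=\alpha\prod_{i=1}^{k-2}\frac{1-\alpha+(i-1)a}{1+ia},\qquad 2\le k\le D.
\end{equation}
Given that the degree is $k$, its outgrowths, read from left to right, have the law
\begin{equation}\label{mu}
\mu_k(\tau_1,\ldots,\tau_{k-2})=\frac{1}{(k-2)!\,(1+m)}\prod_{i=1}^{k-2}(1+ia)\,z(\tau_i),
\qquad m=\sum_i|\tau_i|,
\end{equation}
with $z$ as in \eqref{z}. Independently of them, the spine leaves the vertex in each of the $k-1$ possible positions with equal probability.
\end{theorem}

The proof is in Appendix \ref{s:proofs}. Writing the finite products as ratios of Gamma functions puts \eqref{phi} and \eqref{mu} in the form given in \cite{S}:
\begin{align*}
\phi(k)&=\frac{\alpha\,\Gamma(1+\frac1a)\,\Gamma(k-2+\frac{1-\alpha}{a})}{\Gamma(\frac{1-\alpha}{a})\,\Gamma(k-1+\frac1a)},\\
\mu_k(\tau_1,\ldots,\tau_{k-2})&=\frac{\Gamma(k-1+\frac1a)}{\Gamma(1+\frac1a)\,\Gamma(k-1)\,(1+m)}\prod_{i=1}^{k-2}\frac{a\,\Gamma(|\tau_i|-a)}{\Gamma(1-a)\,|\tau_i|!}\,\nu_{|\tau_i|}(\tau_i).
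\end{align*}
The product form remains meaningful where these Gamma functions are singular, so no parameter values need separate treatment. For example, if $a=1$ then $z$ vanishes except on the single edge, and the limit is a caterpillar. If $\alpha=1$ then $\phi(2)=1$, and the limit is a half-line.

Since \eqref{product} is exact, it also gives a rate. This is not needed for the theorem.

\begin{proposition}\label{p:rate}
For $n\ge2$ and $R\ge1$, the total variation distance between the laws of $B_R$ under $\nu_n$ and under $\nu$ is at most $2eR\,(n-1)^{-\alpha}$.
\end{proposition}

Thus $\nu$ describes the tree $P_n$ out to any radius $R=o(n^\alpha)$.

\section{The Hausdorff dimension}\label{s:haus}

Write $\langle\cdot\rangle$ for expectation. The annealed Hausdorff dimension of $\nu$ is
\[
\bar d_H=\lim_{R\to\infty}\frac{\log\langle|B_R|\rangle_\nu}{\log R}.
\]
The next result is \cite[Theorem 5.1]{S}.

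\begin{theorem}\label{th:haus}
If $\max\{0,a\}<\alpha\le1$, then $\bar d_H=1/\alpha$.
\end{theorem}

Define the \emph{height} of a vertex in a bead as its distance from the base. Let $X_h(b)$ be the number of vertices of $b$ with height at most $h$, and put $x_h=\langle X_h\rangle_\pi$.

\begin{lemma}\label{l:rec}
If $\max\{0,a\}<\alpha\le1$, then $x_0=1$, all $x_h$ are finite, and
\begin{equation}\label{rec}
(\alpha h-a)\,x_h=\big(\alpha(h-1)+1-a\big)\,x_{h-1},\qquad h\ge1.
\end{equation}
\end{lemma}

The lemma is proved in Appendix \ref{s:proofs} by following one step of the bead process. It gives
\[
x_h=\frac{\Gamma(1-\frac a\alpha)\,\Gamma(h+\frac{1-a}{\alpha})}{\Gamma(\frac{1-a}{\alpha})\,\Gamma(h+1-\frac a\alpha)}\sim C\,h^{1/\alpha-1},
\qquad C=\frac{\Gamma(1-\frac a\alpha)}{\Gamma(\frac{1-a}{\alpha})}>0 .
\]
The resulting expression for $x_h-1$ is that of \cite[Lemma 5.2]{S}, where it is obtained from an inhomogeneous hypergeometric differential equation. The base of the $i$th bead is at distance $i$ from the root, so
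\[
\langle|B_R|\rangle_\nu=\sum_{i=1}^{R}x_{R-i}\sim\alpha\, C\,R^{1/\alpha}.
\]
This proves Theorem \ref{th:haus}.

\section{Conclusions}

The limit of the ag--model is a string of independent beads, each grown by the rules of the model until the stem of its base is selected. The proof rests on two features of these rules. The weight of a move is determined within the piece where it occurs, and the total weight depends only on the number of edges.

We have not revisited the almost sure dimensions of the caterpillars in \cite{S}, for which see also \cite{SZ}, or the discussion of degree correlations there. Our argument does not cover the general vertex splitting model, in which a single move can divide the outgrowths of one bead between two beads.

\appendix
\section{Proof of main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{th:conv}]
Fix $R$ and let $S_R$ be the total size of $R$ independent beads with law $\pi$. We have $0\le c_n\le1$ because $a\le1$, and $c_n(M)\to1$ for each fixed $M$. Since $S_R$ is almost surely finite, dominated convergence gives
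\[
\varepsilon_n(R):=\langle 1-c_n(S_R)\rangle\longrightarrow0,\qquad n\to\infty.
\]
The first $R$ beads determine the ball $B_R$. Let $A$ be a set of trees, and sum \eqref{product} over those $(b_1,\ldots,b_R)$ for which $B_R\in A$. This gives $\nu_n(B_R\in A)\ge\nu(B_R\in A)-\varepsilon_n(R)$. The same bound for the complement of $A$ yields
\begin{equation}\label{tv}
|\nu_n(B_R\in A)-\nu(B_R\in A)|\le\varepsilon_n(R).
\end{equation}
Thus $\langle f(B_R)\rangle_{\nu_n}\to\langle f(B_R)\rangle_\nu$ for every bounded $f$. If $f$ is also uniformly continuous, then $f\circ B_R\to f$ uniformly as $R\to\infty$, by \eqref{metric}, and so $\langle f\rangle_{\nu_n}\to\langle f\rangle_\nu$. Convergence for bounded uniformly continuous functions is equivalent to weak convergence \cite[Theorem 2.1]{Bil}.

It remains to read off the description of $\nu$. The beads are finite, independent and identically distributed, and their bases lie on the only spine. Since $\alpha+\w_i=1+(i-2)a$, formula \eqref{degree} is \eqref{phi}. The right-hand side of \eqref{piexplicit} does not depend on $L\in\{0,\ldots,k-2\}$, so given $k$ the position of the spine is uniform and independent of the outgrowths. Finally, when $\phi(k)>0$, multiplying \eqref{piexplicit} by $(k-1)/\phi(k)$ gives \eqref{mu}.
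\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rate}]
Put $p=n-1$. For $M<p$, the inequality $a>-1$ gives
\[
c_n(M)\ge\prod_{i=n-M}^{n-1}\frac{i-1}{i+1}=\Big(1-\frac Mp\Big)\Big(1-\frac Mn\Big)\ge1-\frac{2M}{p}.
\]
Hence $1-c_n(M)\le2\min\{M,p\}/p$ for all $M$, and therefore $\varepsilon_n(R)\le 2R\,\langle\min\{N,p\}\rangle/p$. By \eqref{tail} and induction on $p$,
\[
\langle\min\{N,p\}\rangle=\sum_{m=1}^pt_m=\prod_{i=1}^{p-1}\Big(1+\frac{1-\alpha}{i}\Big)\le e\,p^{1-\alpha}.
\]
Now apply \eqref{tv}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:rec}]
Clearly $x_0=1$. Let $h\ge1$ and assume that $x_{h-1}<\infty$. Write $X=X_h$ and $Y=X_{h-1}$, and put $F=\alpha(h-1)+1-a$ and $G=\alpha h-a>0$.

Consider how an internal move changes $X$. A move belonging to a vertex of height at least $h$ leaves $X$ unchanged. The $Y$ vertices of height less than $h$ have $X$ children in all, counting the stub. By \eqref{local}, the internal moves belonging to them have total weight $Y+a(X-Y)-\alpha$, and each of these moves creates one vertex of height at most $h$. On the other hand, each of the $X-Y$ vertices of height $h$ is pushed to height $h+1$ by a graft on the stem of one of its ancestors at heights $1,\ldots,h-1$. These grafts have weight $\alpha$ each. Summing over the internal moves, we get
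\begin{align*}
\sum\text{weight}\times(\text{change of }X)&=Y+a(X-Y)-\alpha-\alpha(h-1)(X-Y)\\
&=FY-GX+\alpha(X-1).
\end{align*}

On the event $N\geq m$, let $\beta_m$ be the state of the bead process at size $m$. Define
\[
u_m=\langle X(\beta_m)\mathbf 1_{N\ge m}\rangle,\qquad y_m=\langle Y(\beta_m)\mathbf 1_{N\ge m}\rangle .
\]
At size $m$ the total weight is $m$, and the process stops with probability $\alpha/m$. Consequently $x_h=\alpha\sum_m u_m/m$ and $x_{h-1}=\alpha\sum_m y_m/m$, and
\[
u_{m+1}=\Big(1-\frac\alpha m\Big)u_m+\frac{Fy_m-Gu_m+\alpha(u_m-t_m)}{m}.
\]
Subtract $t_{m+1}=t_m-\alpha t_m/m$ and sum over $m\le p$, using $u_1=t_1=1$:
\[
u_{p+1}-t_{p+1}=F\sum_{m=1}^p\frac{y_m}{m}-G\sum_{m=1}^p\frac{u_m}{m}.
\]
The left-hand side is nonnegative because $X\ge1$. Since $G>0$ and $x_{h-1}<\infty$, it follows that $\sum_m u_m/m<\infty$, that is, $x_h<\infty$. The right-hand side then converges, and $t_p\to0$, so $u_p$ has a limit. This limit is zero, since otherwise $\sum_m u_m/m$ would diverge. Letting $p\to\infty$ gives $Gx_h=Fx_{h-1}$, which is \eqref{rec}.
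\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D.~Aldous, \emph{Asymptotic fringe distributions for general families of random trees}, Ann. Appl. Probab. \textbf{1} (1991), 228--266.

\bibitem{BFS} F.~Bergeron, P.~Flajolet and B.~Salvy, \emph{Varieties of increasing trees}, CAAP '92, Lecture Notes in Comput. Sci. \textbf{581}, Springer, 1992, 24--48.

\bibitem{Bil} P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{BM} N.~Broutin and C.~Mailler, \emph{And/or trees: a local limit point of view}, arXiv:1510.06691.

\bibitem{CFW} B.~Chen, D.~Ford and M.~Winkel, \emph{A new family of Markov branching trees: the alpha-gamma model}, Electron. J. Probab. \textbf{14} (2009), 400--430; arXiv:0807.0554.

\bibitem{vs} F.~David, W.~M.~B.~Dukes, T.~Jonsson and S.~\"O.~Stef\'ansson, \emph{Random tree growth by vertex splitting}, J. Stat. Mech. (2009), P04009.

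\bibitem{GP} A.~Gnedin and J.~Pitman, \emph{Regenerative composition structures}, Ann. Probab. \textbf{33} (2005), 445--479.

\bibitem{P} C.~Pagnard, \emph{Local limits of Markov branching trees and their volume growth}, Electron. J. Probab. \textbf{22} (2017), no.~95, 1--53.

\bibitem{PW} J.~Pitman and M.~Winkel, \emph{Regenerative tree growth: binary self-similar continuum random trees and Poisson--Dirichlet compositions}, Ann. Probab. \textbf{37} (2009), 1999--2041; arXiv:0803.3098.

\bibitem{Sib} M.~Sibuya, \emph{Generalized hypergeometric, digamma and trigamma distributions}, Ann. Inst. Statist. Math. \textbf{31} (1979), 373--390.

\bibitem{S09} S.~\"O.~Stef\'ansson, \emph{The infinite volume limit of Ford's alpha model}, arXiv:0911.2140.

\bibitem{S} S.~\"O.~Stef\'ansson, \emph{Markov branching in the vertex splitting model}, arXiv:1103.3445.

\bibitem{SZ} S.~\"O.~Stef\'ansson and S.~Zohren, \emph{Spectral dimension of trees with a unique infinite spine}, arXiv:1202.5388.

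\end{thebibliography}

\end{document}
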